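\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\TC}{\mathcal{TC}}

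\allowdisplaybreaks

\title{The volume of tubes in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Weyl and Gray--Vanhecke, tube volumes in euclidean and rank one symmetric spaces are governed by finitely many valuations. Bernig, Faifman and Kotrbat\'y recently computed the Taylor series of the tube volume for bi-invariant metrics on Lie groups. We give this series, with an explicit radius of convergence, for every homogeneous riemannian manifold, and in particular for every left-invariant metric on a Lie group.

We then prove a converse to the classical formulas: the tube coefficients of a homogeneous manifold are linearly independent unless it is flat or locally symmetric of rank one. The same holds for all closed manifolds, with the possible exception of metrics that have only closed geodesics and are not locally homogeneous.
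\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Weyl's theorem of 1939 \cite{weyl} says that the volume of the $\epsilon$-neighbourhood $Z_\epsilon$ of a compact submanifold $Z\subset\R^n$ is, for small $\epsilon$, a polynomial in $\epsilon$. Similar formulas, with trigonometric or hyperbolic functions in place of powers, hold in all rank one symmetric spaces by work of Gray and Vanhecke \cite{gray_vanhecke}; see also \cite{gray}. In each of these spaces, finitely many numbers attached to $Z$ determine the volume of all small tubes about it.

These numbers are valuations. Let $M$ be a connected riemannian manifold of dimension $n\geq2$, and let $\calP(M)$ be the family of its compact submanifolds with corners. Solanes and Trillo \cite{solanes_trillo} showed that the \emph{tube coefficients}
\[
\upsilon_k(Z)=\frac1{k!}\left.\frac{d^k}{d\epsilon^k}\right|_{0}\vol(Z_\epsilon),\qquad Z\in\calP(M),\quad k\geq0,
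\]
are smooth valuations in the sense of Alesker. We write $\TC(M)$ for their span.

Bernig, Faifman and Kotrbat\'y \cite{bfk} treated a Lie group $G$ with a bi-invariant metric. They expressed the $\upsilon_k$ through iterated Lie brackets and proved that $\sum\upsilon_k(Z)\epsilon^k$ converges to the tube volume \cite[Theorem D]{bfk}. They also showed that $k!\upsilon_k$ is the $k$-th convolution power of $\upsilon_1$, and that for compact semisimple $G$ the space $\TC(G)$ is infinite-dimensional unless $\g=\mathfrak{so}(3)$. A connected group carries a bi-invariant metric only if it is the product of a compact group and a vector space. In this paper we remove the hypothesis of bi-invariance, both from the tube formula and from the statement about the dimension.

Let $M=G/K$ be a homogeneous riemannian manifold. Fix an $\Ad(K)$-invariant decomposition $\g=\mathfrak k\oplus\m$, so that the metric is given by an inner product on $\m$. Every homogeneous manifold has such a presentation, and left-invariant metrics on $G$ correspond to $K=\{e\}$. Define a symmetric bilinear map $B:\m\times\m\to\m$ and a number $b\geq 0$ by
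\[
\langle B(u,u),w\rangle=\langle u,[u,w]^\m\rangle,\qquad b=\max_{|u|=1}|B(u,u)|,
\]
where the superscript denotes the $\m$-component. The product $G\times S(\m)$ is a principal $K$-bundle over the sphere bundle $SM$. It carries the left Maurer--Cartan form $\theta$ of $G$ and the tautological $\m$-valued function $\xi$. Put $\xi_0=\xi$, $\theta_0=\theta$, and for $k\geq1$
\begin{equation}\label{eq:recursion}
k\,\xi_k=\sum_{i+j=k-1}B(\xi_i,\xi_j),\qquad
k\,\theta_k=d\xi_{k-1}-\sum_{i+j=k-1}[\xi_i,\theta_j].
\end{equation}
Finally set
\[
\Theta_k=\frac1{(n-1)!}\sum_{k_1+\dots+k_n=k}\xi_{k_1}\wedge\theta^\m_{k_2}\wedge\dots\wedge\theta^\m_{k_n}.
\]
Here both the forms and their values are wedged, and $\bigwedge^n\m$ is identified with the orientation line by means of the inner product.

\begin{MainTheorem}\label{mthm:formula}
Let $M=G/K$ be a homogeneous riemannian manifold. The forms $\Theta_k$ descend to $SM$, and the series $\sum\Theta_kt^k$ converges for $|t|<\frac{\pi}{2b}$. The constant $\frac\pi2$ in this bound is optimal. For every $Z\in\calP(M)$, with normal cycle $\nc(Z)$, and all $0\leq\epsilon<\min\{\reach(Z),\frac\pi{2b}\}$,
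\[
\vol(Z_\epsilon)=\vol(Z)+\sum_{k=1}^\infty\frac{\epsilon^k}{k}\int_{\nc(Z)}\Theta_{k-1}.
\]
\end{MainTheorem}

For a bi-invariant metric we have $b=0$ and recover \cite[Theorem D]{bfk}. The proof of Theorem \ref{mthm:formula} is a direct computation. Most of the paper concerns the harder question of when the series reduces to a formula with finitely many coefficients. For homogeneous manifolds we answer it completely.

\begin{MainTheorem}\label{mthm:homogeneous}
Let $M$ be a homogeneous riemannian manifold. If $M$ is flat or locally symmetric of rank one, then $\TC(M)$ is finite-dimensional. In all other cases the tube coefficients $\upsilon_0,\upsilon_1,\upsilon_2,\dots$ are linearly independent.
\end{MainTheorem}

Thus the spaces of Weyl and Gray--Vanhecke are, up to coverings, the only homogeneous spaces with a finite tube formula.

Theorem \ref{mthm:homogeneous} is deduced from two results that do not assume homogeneity. The first needs no hypothesis on the manifold, not even completeness. It says that any linear relation among the tube coefficients forces the tube formula into one of the classical shapes.

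\begin{MainTheorem}\label{mthm:frequencies}
Let $M$ be a riemannian manifold whose tube coefficients are linearly dependent. Then there is an integer $N$ for which one of the following holds.
\begin{enumerate}
\item For all $Z\in\calP(M)$ and small $\epsilon$, the function $\frac d{d\epsilon}\vol(Z_\epsilon)$ is a polynomial of degree at most $N$.
\item There is a real or purely imaginary number $\mu\neq0$ such that, for all $Z\in\calP(M)$ and small $\epsilon$, this function is a linear combination of the $e^{k\mu\epsilon}$ with $k\in\Z$, $|k|\leq N$.
\end{enumerate}
\end{MainTheorem}

The idea is that a second independent frequency, or a mixed term $\epsilon e^{\mu\epsilon}$, would produce a polynomial first integral of the geodesic flow. A comparison of degrees along the complex null cone shows that this integral cannot exist.

\begin{MainTheorem}\label{mthm:cocompact}
Let $M$ be a complete riemannian manifold such that the isometry group of its universal cover acts cocompactly, for instance a closed manifold. If the tube coefficients of $M$ are linearly dependent, then $M$ is flat, or locally symmetric of rank one and noncompact type, or its geodesic flow is periodic.
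\end{MainTheorem}

A periodic geodesic flow forces the universal cover to be compact, with the integral cohomology ring of a compact rank one symmetric space. So the dichotomy of Theorem \ref{mthm:homogeneous} also holds for every closed manifold whose universal cover is not of this kind, in particular whenever the fundamental group is infinite.

One would like to have the dichotomy for all riemannian manifolds, and we do not prove this. Among closed manifolds, the case left open is that of metrics that are not locally homogeneous and have a periodic geodesic flow. It resembles the rigidity problem for Zoll and Blaschke manifolds with entire Grauert tubes \cite{burns_leung,song}. Without cocompactness we obtain only Theorem \ref{mthm:frequencies}.

Tube volumes have been used before to recognize rank one spaces. For example, Csik\'os and Horv\'ath \cite{csikos_horvath} proved that a symmetric space in which the volume of a tube about a curve depends only on the length and the radius is euclidean or of rank one. Our hypothesis is of a different nature, since it prescribes neither the tube volumes nor the relation that they satisfy.

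\subsection{Plan of the paper}
Section \ref{sec:flow} translates statements about tube coefficients into statements about the geodesic flow and Jacobi fields. Theorem \ref{mthm:formula} is proved in Section \ref{sec:formula}, on which the later sections do not depend. We prove Theorem \ref{mthm:frequencies} in Section \ref{sec:frequencies} and Theorem \ref{mthm:cocompact} in Section \ref{sec:cocompact}. Section \ref{sec:homogeneous} contains the proof of Theorem \ref{mthm:homogeneous} and its consequence for the convolution algebra of \cite{bfk}.

\section{Tubes and the geodesic flow}\label{sec:flow}

In this section we show that linear relations among tube coefficients amount to differential equations for the volume form along the geodesic flow. We then recover the lengths of Jacobi fields, and some curvature invariants, from the volume form.

\subsection{The variation formula}

Put $m=n-1$. Let $\pi:SM\to M$ be the sphere bundle, $\alpha$ its contact form, $\sigma$ the antipodal map, $X$ the geodesic vector field and $\Phi_t$ its flow. We write
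\[
\tau=\pi^*\vol,\qquad \omega=\iota_X\tau,\qquad L=\calL_X,
\]
where forms are twisted by the orientation bundle if $M$ is not oriented. Note that $d\omega=L\tau$. For an $n$-form $\phi$ on $M$ and an $m$-form $\beta$ on $SM$, the valuation $Z\mapsto\int_Z\phi+\int_{\nc(Z)}\beta$ is denoted by $[[\phi,\beta]]$.

The following lemma is known; see \cite[Section 4]{solanes_trillo}.

\begin{Lemma}\label{lem:variation}
For $Z\in\calP(M)$ and $0\leq\epsilon<\reach(Z)$,
\[
\vol(Z_\epsilon)=\vol(Z)+\int_0^\epsilon\Big(\int_{\nc(Z)}\Phi_t^*\omega\Big)dt.
\]
In particular, $k!\,\upsilon_k=[[0,L^{k-1}\omega]]$ for $k\geq1$.
\end{Lemma}

\begin{proof}
The map $(t,v)\mapsto\pi\Phi_t(v)$ parametrizes $Z_\epsilon\setminus Z$ bijectively by $(0,\epsilon]\times\nc(Z)$ and preserves orientation. It pulls $\vol$ back to $dt\wedge\Phi_t^*\omega+\Phi_t^*\tau$. The second summand vanishes because $\nc(Z)$ has dimension $n-1$.
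\end{proof}

\begin{Lemma}\label{lem:finite}
The following are equivalent.
\begin{enumerate}
\item The tube coefficients are linearly dependent.
\item The space $W=\Span_\R\{L^k\tau:k\geq0\}$ is finite-dimensional.
\item The space $\TC(M)$ is finite-dimensional.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the kernel theorem of Bernig and Br\"ocker \cite{bernig_broecker}, which implies that if $[[\phi,\beta]]=0$ and $\alpha\wedge d\beta=0$, then $d\beta+\pi^*\phi=0$.

Suppose that $\sum c_kk!\,\upsilon_k=0$ is a nontrivial relation. We may take the $c_k$ to be real. The left hand side is $[[c_0\vol,\beta]]$ with $\beta=\sum_{k\geq1}c_kL^{k-1}\omega$, and $d\beta=\sum_{k\geq1}c_kL^k\tau$. Since $\alpha\wedge\tau=0$ and $L\alpha=0$, we have $\alpha\wedge d\beta=0$. Hence $\sum_{k\geq0}c_kL^k\tau=0$, which gives (2). Next, (2) implies (3) because $L^{k-1}\omega\in\iota_XW$. Clearly (3) implies (1).
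\end{proof}

If these conditions hold, we say that $M$ has a \emph{finite tube formula}. We then regard $L$ as an endomorphism of $W$. Wherever the flow is defined,
\begin{equation}\label{eq:flow}
\Phi_t^*w=e^{tL}w,\qquad w\in W,
\end{equation}
since both sides solve the same linear differential equation. The pair $(W,L)$ does not change when we pass to a riemannian covering. In studying it we may therefore assume that $M$ is oriented, or even simply connected.

\subsection{Jacobi fields}

Fix a unit speed geodesic $\gamma$. Let $R(t)=R(\cdot,\dot\gamma)\dot\gamma$ be the Jacobi operator on $\dot\gamma^\perp$ and $R'(t)$ its covariant derivative. The space $\Sigma$ of normal Jacobi fields is identified with $\ker\alpha$ at $\dot\gamma(0)$. It carries the symplectic form $\Omega(J_1,J_2)=\langle J_1,J_2'\rangle-\langle J_1',J_2\rangle$.

Choose a parallel orthonormal frame $E_1,\dots,E_m$ of $\dot\gamma^\perp$, and define $y_i(t),z_i(t)\in\Sigma^*$ by
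\[
y_i(t)(J)=\langle J(t),E_i(t)\rangle,\qquad z_i(t)(J)=\langle J'(t),E_i(t)\rangle.
\]
Then $\dot y_i=z_i$, $\dot z_i=-\sum_jR_{ij}y_j$ and $\Omega=\sum y_i\wedge z_i$. The top form $\nu=y_1\wedge\dots\wedge y_m\wedge z_1\wedge\dots\wedge z_m$ is a constant multiple of $\Omega^m$, and so does not depend on $t$. For a suitably oriented frame, the restriction of $\Phi_t^*\omega$ to $\Sigma$ is
\begin{equation}\label{eq:omega_t}
\omega_t=y_1(t)\wedge\dots\wedge y_m(t).
\end{equation}
Its kernel is $\Lambda_t=\{J\in\Sigma:J(t)=0\}$. Thus $\omega_t$ is a lift, to Pl\"ucker space, of the Jacobi curve $t\mapsto\Lambda_t$ in the sense of \cite{agrachev_zelenko}.

\begin{Lemma}\label{lem:jacobi}
Let $\calE$ be an algebra of smooth functions of $t$ that contains the constants and is closed under differentiation. Suppose that $\omega_t\in\calE\otimes\bigwedge^m\Sigma^*$. Then the functions
\[
\langle J_1(t),J_2(t)\rangle,\qquad \tr R(t)^j,\qquad \tr R'(t)^j
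\]
belong to $\calE$ for all $J_1,J_2\in\Sigma$ and $j\geq1$. If $\omega_t$ is a polynomial of degree at most $N$, then $|J(t)|^2$ is a polynomial of degree at most $2N$ for every $J\in\Sigma$.
\end{Lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:length}
\iota_J\Omega\wedge\iota_J\omega_t\wedge\frac{d^{m-1}}{dt^{m-1}}\omega_t=-(m-1)!\,|J(t)|^2\,\nu.
\end{equation}
Expand the left hand side in the basis $y_i(t),z_i(t)$. A nonzero term must contain all the $z_i$. The first factor supplies at most one of them, the second none, and the third at most $m-1$. So we may replace the first factor by $\sum_ly_l(J)z_l$ and the third by $(m-1)!\sum_lz_1\wedge\dots\wedge y_l\wedge\dots\wedge z_m$, with $y_l$ in place of $z_l$. The $l$-th summand of the latter contributes $-(m-1)!\,y_l(J)^2\nu$. This proves \eqref{eq:length}, and with it the statements about inner products.

Define $Q_k(t)\in\operatorname{End}\Sigma$ by $\Omega(J_1,Q_k(t)J_2)=\frac{d^k}{dt^k}\langle J_1(t),J_2(t)\rangle$. In a fixed basis of $\Sigma$ its entries lie in $\calE$. In the coordinates $(J(t),J'(t))$, the Jacobi equation gives
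\[
Q_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
Q_2=\begin{pmatrix}0&-2\\-2R&0\end{pmatrix},\quad
Q_3=\begin{pmatrix}4R&0\\-2R'&-4R\end{pmatrix}.
\]
Therefore
\[
Q_2^2=\begin{pmatrix}4R&0\\0&4R\end{pmatrix},\qquad
Q_2(Q_3+Q_1Q_2^2)=\begin{pmatrix}4R'&0\\0&0\end{pmatrix}.
\]
Taking traces of powers finishes the proof.
\end{proof}

We also record the easy half of Theorem \ref{mthm:homogeneous}, which is contained in \cite{weyl,gray_vanhecke}.

\begin{Lemma}\label{lem:rank_one}
Flat manifolds and locally symmetric spaces of rank one have a finite tube formula.
\end{Lemma}

\begin{proof}
The Jacobi operator is parallel, and its eigenvalues $\kappa_i$ do not depend on $\gamma$. In an eigenframe, $\ddot y_i=-\kappa_iy_i$. By \eqref{eq:omega_t}, $\omega_t$ satisfies a linear differential equation with constant coefficients that depend only on the $\kappa_i$. As $\iota_X\omega=0$, the forms $L^k\omega$ are determined by their restrictions to $\ker\alpha$. They therefore span a finite-dimensional space.
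\end{proof}

\section{The tube formula}\label{sec:formula}

Here we prove Theorem \ref{mthm:formula}. As in the geometric proof of the bi-invariant case in \cite{bfk}, we pull the volume form back by the exponential map. The velocity of a geodesic is no longer left-invariant, but obeys the equation of Euler and Arnold \cite{arnold}.

\subsection{The coefficients}

Every geodesic of $M=G/K$ has the form $g(t)K$ with $g^{-1}\dot g=\xi(t)\in\m$. For $Y\in\g$, the inner product of the velocity with the Killing field of $Y$ equals $\langle(\Ad_{g^{-1}}Y)^\m,\xi\rangle$, and it is constant. Differentiating gives
\begin{equation}\label{eq:euler}
\dot\xi=B(\xi,\xi).
\end{equation}
Hence $X$ lifts to the vector field $\tilde X$ on $G\times S(\m)$ with $\theta(\tilde X)=\xi$ and $\tilde X\xi=B(\xi,\xi)$. The Maurer--Cartan equation $d\theta+\frac12[\theta,\theta]=0$ yields $\calL_{\tilde X}\theta=d\xi-[\xi,\theta]$. So the pull-backs $\xi(t)$, $\theta(t)$ of $\xi$, $\theta$ under the flow of $\tilde X$ satisfy \eqref{eq:euler} and
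\begin{equation}\label{eq:theta}
\dot\theta(t)=d\xi(t)-[\xi(t),\theta(t)].
\end{equation}
Their Taylor coefficients at $t=0$ are thus the $\xi_k$ and $\theta_k$ of \eqref{eq:recursion}. Solving the second recursion, we get for $k\geq1$
\[
\theta_k=\sum_{\substack{i_1+\dots+i_l=k\\ i_1,\dots,i_l\geq1}}(-1)^{l-1}\,
\frac{\ad(\xi_{i_l-1})\cdots\ad(\xi_{i_2-1})\big(d\xi_{i_1-1}-[\xi_{i_1-1},\theta]\big)}{i_1(i_1+i_2)\cdots(i_1+\dots+i_l)}.
\]

The form $\tau$ pulls back to $\frac1{n!}(\theta^\m)^{n}$ on $G\times S(\m)$. Consequently $\Phi_t^*\omega$ pulls back to
\begin{equation}\label{eq:generating}
\frac1{(n-1)!}\,\xi(t)\wedge\big(\theta(t)^\m\big)^{n-1}.
\end{equation}
Comparing Taylor coefficients shows that $\Theta_k$ is the pull-back of $\frac1{k!}L^k\omega$.

\subsection{Convergence}

\begin{Lemma}\label{lem:strip}
The form \eqref{eq:generating} extends holomorphically in $t$ to the strip $|\operatorname{Im}t|<\frac\pi{2b}$.
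\end{Lemma}

\begin{proof}
Since $\langle u,B(u,u)\rangle=0$, equation \eqref{eq:euler} preserves the complex bilinear extension of $\langle\xi,\xi\rangle$. Fix $t_0\in\R$ and write $\xi(t_0+is)=x(s)+iy(s)$ with real $x,y$. Then $y(0)=0$, $|x|^2=1+|y|^2$ and $y'=B(x,x)-B(y,y)$. Hence
\[
|\langle y,y'\rangle|=|\langle y,B(x,x)\rangle|\leq b\,|y|\,(1+|y|^2),
\]
which gives $|y(s)|\leq\tan(b|s|)$. The solution therefore exists for $|s|<\frac\pi{2b}$. It follows that $\xi(t)$ is holomorphic on the strip and depends smoothly on its initial value. Equation \eqref{eq:theta} is linear in $\theta(t)$ with holomorphic coefficients, so $\theta(t)$ is holomorphic on the strip as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:formula}]
By Lemma \ref{lem:strip}, $\sum\Theta_kt^k$ converges to $\Phi_t^*\omega$ for $|t|<\frac\pi{2b}$, locally uniformly in $t$ and on $SM$. Insert this in Lemma \ref{lem:variation} and integrate term by term. Optimality is shown by the second example below.
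\end{proof}

\subsection{Examples}

Suppose first that $B=0$, that is, the decomposition is naturally reductive. Then $\xi(t)=\xi$, and \eqref{eq:theta} has the solution
\[
\theta(t)=e^{-t\ad\xi}(\theta-\zeta_t),\qquad \zeta_t=-\sum_{i\geq0}\frac{t^{i+1}}{(i+1)!}(\ad\xi)^id\xi.
\]
Here $\zeta_t$ is the Maurer--Cartan element of \cite{bfk}. For a bi-invariant metric on $G$, the operator $e^{-t\ad\xi}$ fixes $\xi$ and has determinant one. Thus \eqref{eq:generating} becomes $\frac1{(n-1)!}\xi\wedge(\theta-\zeta_t)^{n-1}$. This is the Hodge dual of the form $\xi\wedge\widehat{\exp}(-\zeta_t)$ that generates the coefficients in \cite[Theorem D]{bfk}.

Next let $\g=\m$ have an orthonormal basis $e_0,e_1,e_2$ with $[e_0,e_1]=e_1$, $[e_0,e_2]=\frac12e_2$ and $[e_1,e_2]=0$. For $u=u_0e_0+u_1e_1+u_2e_2$ we find
\[
B(u,u)=-\big(u_1^2+\tfrac12u_2^2\big)e_0+u_0u_1e_1+\tfrac12u_0u_2e_2,
\]
so $b=1$. At the point $\xi=e_1$ we have $\xi(t)=-\tanh t\;e_0+(\cosh t)^{-1}e_1$. By \eqref{eq:theta}, the values of $\theta(t)$ on the left-invariant vectors $e_0$ and $e_2$ are $e_0+\sinh t\;e_1$ and $(\cosh t)^{1/2}e_2$. Hence \eqref{eq:generating} takes the value $-(\cosh t)^{3/2}$ on the pair $(e_0,e_2)$. This function branches at $t=\pm\frac{\pi i}2$, so the radius of convergence is exactly $\frac\pi{2b}$.

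\section{The frequencies of a finite tube formula}\label{sec:frequencies}

Throughout this section $M$ is connected, oriented and has a finite tube formula. It need not be complete. We prove the following form of Theorem \ref{mthm:frequencies}.

\begin{Theorem}\label{thm:spectrum}
Either $L\in\operatorname{End}W$ is nilpotent, or it is diagonalizable over $\C$ with eigenvalues in $\Z\mu$ for some real or purely imaginary $\mu\neq0$.
\end{Theorem}

We first realize each element of the algebraic hull of $L$ by a Hamiltonian vector field. We then show that, unless $L$ is nilpotent, this field is a constant multiple of $X$.

\subsection{The algebraic hull}

Let $A\subset\mathrm{GL}(W)$ be the Zariski closure of $\{e^{tL}:t\in\R\}$, and let $\fa$ be its Lie algebra. We need the following standard facts; see \cite[\S\S7--8]{borel}. The elements of $\fa$ are polynomials in $L$. If $q$ is the rank of the additive group generated by the eigenvalues of $L$, then
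\begin{equation}\label{eq:dimension}
\dim\fa=\begin{cases}q&\text{if $L$ is diagonalizable over $\C$,}\\q+1&\text{otherwise.}\end{cases}
\end{equation}
By the definition of $A$, a polynomial function on $W$ that vanishes at $e^{tL}\tau$ for all small $t$ also vanishes at $e^{sD}\tau$ for all $D\in\fa$ and $s\in\R$. We refer to this as the \emph{transfer principle}.

We have $\sigma^*\tau=\tau$ and $\sigma^*L=-L\sigma^*$. So $\sigma^*$ preserves $W$, and conjugation by $\sigma^*$ inverts every $e^{tL}$, hence every element of $A$. Therefore
\begin{equation}\label{eq:parity}
\sigma^*D\tau=-D\tau,\qquad D\in\fa.
\end{equation}

Identify $TM$ with $T^*M$, and let $T^\circ M$ be the complement of the zero section. We use canonical coordinates $(x,p)$ and write
\[
r=|p|,\qquad H=\tfrac12r^2,\qquad X_f=\sum_i\big(f_{p_i}\partial_{x_i}-f_{x_i}\partial_{p_i}\big).
\]
Forms on $SM$ are pulled back to $T^\circ M$ by radial projection. Then $X$ is replaced by $X_r=r^{-1}X_H$, and $\Phi_t$ by a symplectic flow that preserves $H$. The elements of $W$ are closed, invariant under dilations, and annihilated by contraction with the radial vector field. Their coefficients are polynomials in $p$ and $r^{-1}$ that depend smoothly on $x$.

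Write $\tau=\rho(x)\,dx$, where $dx=dx_1\wedge\dots\wedge dx_n$. For any function $f$,
\begin{equation}\label{eq:lie}
\calL_{X_f}\tau=\sum_i\partial_{x_i}(\rho f_{p_i})\,dx+\rho\sum_{i,j}f_{p_ip_j}\,dp_j\wedge\iota_{\partial_{x_i}}dx.
\end{equation}
The operator $\calL_{X_f}$ raises the number of factors $dp_j$ in a form by at most one, and does so through $dx_i\mapsto\sum_jf_{p_ip_j}dp_j$. Hence
\begin{equation}\label{eq:hessian}
\tau\wedge\calL_{X_f}^n\tau=n!\,\rho^2\det(f_{p_ip_j})\,dx\wedge dp.
\end{equation}
Let $\Delta_p$ denote the euclidean Laplacian of the fibers. If $Y$ is a spherical harmonic of degree $k$, regarded as a function of $p/r$, then
\begin{equation}\label{eq:harmonic}
\Delta_p(r^aY)=\big(a(a+n-2)-k(k+n-2)\big)r^{a-2}Y.
\end{equation}

\subsection{Construction of a first integral}

\begin{Proposition}\label{prop:hamiltonian}
For every $D\in\fa$ there is a smooth real function $h$ on $T^\circ M$ with $\calL_{X_h}\tau=D\tau$. It is even and $1$-homogeneous in $p$, and its restrictions to the unit spheres are polynomials of bounded degree.
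\end{Proposition}

\begin{proof}
At each point of $T^\circ M$, the form $\Phi_t^*\tau$ is decomposable and has Lagrangian kernel. This is expressed by polynomial equations, namely the Pl\"ucker relations and the vanishing of the product with the symplectic form. By \eqref{eq:flow} and the transfer principle, $e^{sD}\tau$ satisfies the same equations. At a given point and for small $s$, it is therefore a multiple of $\bigwedge_i\big(dx_i+\sum_jS_{ij}(s)dp_j\big)$ with $S(s)$ symmetric and $S(0)=0$. Differentiating at $s=0$ gives
\[
D\tau=c\,\tau+\rho\sum_{i,j}S_{ij}\,dp_j\wedge\iota_{\partial_{x_i}}dx
\]
for a function $c$ and a symmetric tensor $S$ on the fibers. The properties of $W$ listed above show that $S$ is homogeneous of degree $-1$ and that $Sp=0$. By \eqref{eq:parity}, $S$ is even and $c$ is odd in $p$. As $D\tau$ is closed, $\partial_{p_k}S_{ij}$ is symmetric in all three indices.

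The metric trace $\tr S$ restricts to an even polynomial of bounded degree on each unit sphere. For $a=1$, the factor in \eqref{eq:harmonic} vanishes only if $k=1$. Hence there is a unique even $1$-homogeneous function $h$ with $\Delta_ph=\tr S$. It is smooth, and polynomial of bounded degree on the unit spheres.

Fix $x$, use orthonormal coordinates on the fiber, and put $T_{ij}=S_{ij}-h_{p_ip_j}$. This tensor is trace-free and has a totally symmetric derivative, so
\[
\Delta_pT_{ij}=\partial_{p_i}\partial_{p_j}\tr T=0.
\]
By \eqref{eq:harmonic}, an even harmonic function of degree $-1$ is a constant multiple of $r^{-1}$. Thus $rT$ is a constant matrix. Since $Tp=0$ for all $p$, we get $T=0$.

By \eqref{eq:lie} it follows that $D\tau-\calL_{X_h}\tau=c'\tau$ with $c'$ odd in $p$. This form is closed, so $c'$ does not depend on $p$. Hence $c'=0$.
\end{proof}

The next step is an infinitesimal version of Deicke's theorem \cite{deicke}, which says that a Finsler metric is riemannian if the determinant of its fundamental tensor does not depend on the direction.

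\begin{Proposition}\label{prop:integral}
The function $h$ Poisson commutes with $H$, and $\calL_{X_h}w=Dw$ for all $w\in W$.
\end{Proposition}

\begin{proof}
We have $\rho^2\det(H_{p_ip_j})=1$. So by \eqref{eq:hessian}, the equation
\begin{equation}\label{eq:monge_ampere}
w\wedge\calL_{X_H}^nw=n!\,dx\wedge dp
\end{equation}
holds for $w=\tau$. The flow $\Phi_t$ preserves $X_H$ and $dx\wedge dp$, so the equation also holds for $w=\Phi_t^*\tau$. At each point it is a polynomial condition on $w\in W$. By the transfer principle it holds for $w=e^{sD}\tau$.

Let $\Psi_s$ be the local flow of $X_h$. The curves $\Psi_s^*\tau$ and $e^{sD}\tau$ agree to first order at $s=0$. Therefore $w=\Psi_s^*\tau$ satisfies \eqref{eq:monge_ampere} to first order. On the other hand, with $H_s=H\circ\Psi_{-s}$,
\[
\Psi_s^*\tau\wedge\calL_{X_H}^n\Psi_s^*\tau=\Psi_s^*\big(\tau\wedge\calL_{X_{H_s}}^n\tau\big)=n!\,\Psi_s^*\Big(\rho^2\det\big((H_s)_{p_ip_j}\big)\Big)\,dx\wedge dp.
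\]
Differentiating at $s=0$ gives $\Delta_p(X_hH)=0$.

The function $X_hH$ is homogeneous of degree $2$. Being harmonic on each fiber, it is a quadratic form in $p$ by \eqref{eq:harmonic}, and hence even. But it is the Poisson bracket of two even functions, and hence odd. So $X_hH=0$.

It follows that $\calL_{X_h}$ commutes with $L$. Then $\calL_{X_h}L^k\tau=L^kD\tau=DL^k\tau$ for all $k$.
\end{proof}

\subsection{Comparison of degrees}

\begin{Lemma}\label{lem:continuation}
Let $\beta$ be a complex form on $SM$ whose coefficients are polynomial on the fibers, with $L\beta=\lambda\beta$ for some $\lambda\in\C$. If $\beta$ vanishes over a nonempty open subset of $M$, then $\beta=0$.
\end{Lemma}

\begin{proof}
Let $V$ be the largest open subset of $M$ over which $\beta$ vanishes. Suppose that a point $x$ is joined to $V$ by a geodesic. Then the unit vectors at $x$ whose geodesics meet $V$ form a nonempty open subset of $S_xM$. Since $\Phi_t^*\beta=e^{\lambda t}\beta$, the form $\beta$ vanishes at these vectors. By polynomiality it vanishes at every point of $S_xM$. This applies to all $x$ in a convex neighbourhood of any point of $\overline V$. So $V$ is closed, and $V=M$.
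\end{proof}

\begin{Proposition}\label{prop:degree}
If $L$ is not nilpotent, then $\fa=\R L$.
\end{Proposition}

\begin{proof}
Let $D\in\fa$, and let $h$ be as in Proposition \ref{prop:hamiltonian}. Let $d$ be the largest degree of a spherical harmonic that occurs in $h$ at some point of $M$, with $d=0$ if $h=0$. It is even.

If $d=0$, then $h=c(x)r$. By Proposition \ref{prop:integral}, $c$ is constant along geodesics. So $c$ is constant and $D=cL$.

Assume that $d\geq2$. Then $P=r^{d-1}h$ is a real homogeneous polynomial of degree $d$ in $p$. Choose a coordinate neighbourhood $U\subset M$ on which the component of $h$ of degree $d$ vanishes nowhere. For $x\in U$, the polynomial $P(x,\cdot)$ is not divisible by $r^2$. As $r^2$ is irreducible over $\R$, the two polynomials are coprime, also over $\C$.

Choose an eigenvector $w\in W\otimes\C$ of $L$ with eigenvalue $\lambda\neq0$. Since $D$ is a polynomial in $L$, we have $Dw=\delta w$ for some $\delta\in\C$. The form $\beta=\iota_Xw$ is nonzero, because $d\beta=\lambda w$. By Proposition \ref{prop:integral},
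\[
\iota_X\beta=0,\qquad \calL_X\beta=\lambda\beta,\qquad \calL_{X_h}\beta=\delta\beta.
\]
Now $X_P=r^{d-1}X_h+(d-1)r^{d-2}hX$ and $X_PH=0$. Put $\tilde\beta=dH\wedge\beta$. In computing $\calL_{X_P}\tilde\beta$, the term containing $d(r^{d-1})$ is killed by $dH$, and the term containing $d(r^{d-2}h)$ vanishes because $\iota_X\beta=0$. Thus
\begin{equation}\label{eq:eigen}
\calL_{X_P}\tilde\beta=\big(\delta+(d-1)\lambda P\big)\tilde\beta\qquad\text{at all points with }r=1.
\end{equation}

Consider forms on $T^*U$ whose coefficients are polynomial in $p$ and smooth in $x$. Grade them by giving weight $1$ to the $p_j$ and $dp_j$, and weight $0$ to the $x_i$ and $dx_i$. Some such form $\eta$ coincides with $\tilde\beta$ at all points with $r=1$. Choose $\eta$ so that its top weight $e$ is as small as possible, and let $\eta_e$ be its part of weight $e$. Note that $\eta\neq0$ by Lemma \ref{lem:continuation}.

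As $X_P$ is tangent to $\{r=1\}$, equation \eqref{eq:eigen} also holds for $\eta$. So all coefficients of
\[
\calL_{X_P}\eta-\big(\delta+(d-1)\lambda P\big)\eta
\]
are divisible by $r^2-1$. The part of weight $e+d$ of this form is then divisible by $r^2$. The operator $\calL_{X_P}$ raises weights by only $d-1$, so this part is $-(d-1)\lambda P\eta_e$. By coprimality, $\eta_e=r^2\eta'$, where $\eta'$ has weight $e-2$ and its coefficients are smooth in $x$ by polynomial division. Replacing $\eta_e$ by $\eta'$ lowers the top weight without changing $\eta$ along $r=1$. This contradicts the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:spectrum} and \ref{mthm:frequencies}]
If $L$ is not nilpotent, then $q\geq1$ in \eqref{eq:dimension}, while $\dim\fa=1$ by Proposition \ref{prop:degree}. Hence $L$ is diagonalizable and its eigenvalues generate a cyclic group $\Z\mu$. This group is invariant under complex conjugation, so $\bar\mu=\pm\mu$. This proves Theorem \ref{thm:spectrum}.

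By Lemma \ref{lem:variation} and \eqref{eq:flow}, $\frac d{d\epsilon}\vol(Z_\epsilon)=\int_{\nc(Z)}\iota_Xe^{\epsilon L}\tau$. Theorem \ref{mthm:frequencies} follows.
\end{proof}

\section{Manifolds with a cocompact isometry group}\label{sec:cocompact}

We now prove Theorem \ref{mthm:cocompact}. Passing to the universal cover, we assume that $M$ is complete and simply connected, that its isometry group acts cocompactly, and that it has a finite tube formula. In particular, the curvature tensor and all its covariant derivatives are bounded. By Theorem \ref{thm:spectrum} there are three cases, which we treat in turn: $\mu$ is imaginary, $\mu$ is real, or $L$ is nilpotent.

\subsection{Imaginary frequencies}

\begin{Proposition}\label{prop:periodic}
If $\mu$ is imaginary, then the geodesic flow is periodic.
\end{Proposition}

\begin{proof}
Let $T=2\pi/|\mu|$. By \eqref{eq:flow}, $\Phi_T^*\tau=\tau$. The kernel of $\tau$ is the vertical bundle and the fibers of $SM$ are connected, so $\Phi_T$ covers a diffeomorphism $\varphi$ of $M$. The identity $\Phi_T^*\alpha=\alpha$ reads $\langle\Phi_Tv,d\varphi(u)\rangle=\langle v,u\rangle$. It shows that $\Phi_T$ commutes with $\sigma$. Since $\sigma\Phi_T\sigma=\Phi_{-T}$, we get $\Phi_{2T}=\id$.
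\end{proof}

\subsection{Absence of conjugate points}

In the two remaining cases, let $\calE=\R[e^{\mu t},e^{-\mu t}]$ with $\mu>0$, respectively $\calE=\R[t]$. This algebra is closed under differentiation and translation. Its bounded elements are constant, and its nonzero elements have finitely many zeros. By \eqref{eq:flow}, $\omega_t\in\calE\otimes\bigwedge^m\Sigma^*$ along every geodesic.

Define $\vartheta(s,t)$ by $\omega_s\wedge\omega_t=\vartheta(s,t)\,\nu$. By \eqref{eq:omega_t}, $\vartheta(s,t)=\det Y(t)$, where $Y$ is the Jacobi tensor with $Y(s)=0$ and $Y'(s)=\id$.

\begin{Lemma}\label{lem:conjugate}
The function $\vartheta(s,t)$ depends only on $t-s$, and $M$ has no conjugate points.
\end{Lemma}

\begin{proof}
For fixed $u$, the function $s\mapsto\vartheta(s,s+u)$ lies in $\calE$. It is bounded because the curvature is bounded, and hence it is constant.

Suppose that $\vartheta(0,u)=0$ for some $u>0$. Then $\gamma(s)$ and $\gamma(s+u)$ are conjugate for all $s$. So the index form takes a negative value on each interval $[2ku,2(k+1)u]$, and the index of $\gamma|_{[0,T]}$ tends to infinity with $T$. By the Morse index theorem, $\vartheta(0,\cdot)$ has infinitely many zeros. This is impossible for a nonzero element of $\calE$.
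\end{proof}

\subsection{Real frequencies}

We use three known results.
\begin{itemize}
\item (Green \cite{green}.) Along a geodesic without conjugate points, the limits $\Lambda_\pm=\lim_{t\to\pm\infty}\Lambda_t$ exist and are transversal to $\Lambda_0$.
\item (Eberlein \cite[Section 2]{eberlein}.) In a complete manifold without conjugate points and with curvature bounded below, a normal Jacobi field that is bounded on $\R$ lies in $\Lambda_+\cap\Lambda_-$.
\item (Szab\'o \cite{szabo}.) If the eigenvalues of $R'_v=(\nabla_vR)(\cdot,v)v$ are constant on the unit sphere of a riemannian tangent space, then $\nabla R$ vanishes at that point.
\end{itemize}

\begin{Proposition}\label{prop:real}
If $\mu$ is real, then $M$ is a rank one symmetric space of noncompact type.
\end{Proposition}

\begin{proof}
Along a given geodesic, write $\omega_t=\sum_ke^{k\mu t}\omega^k$. Let $k_+$ and $k_-$ be the largest and the smallest $k$ with $\omega^k\neq0$. Then $e^{-k_\pm\mu t}\omega_t\to\omega^{k_\pm}$ as $t\to\pm\infty$. So $\omega^{k_\pm}$ is decomposable with kernel $\Lambda_\pm$, and by Green's theorem
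\[
\Big(\sum_k\omega^k\Big)\wedge\omega^{k_\pm}\neq0.
\]
By Lemma \ref{lem:conjugate}, $\omega^j\wedge\omega^k=0$ unless $j+k=0$. Hence $\omega^{-k_\pm}\wedge\omega^{k_\pm}\neq0$. In particular $-k_+\geq k_-$ and $-k_-\leq k_+$, so $k_-=-k_+$. Thus $\omega^{k_-}\wedge\omega^{k_+}\neq0$, which means that $\Lambda_+\cap\Lambda_-=0$. By Eberlein's theorem there is no nonzero bounded normal Jacobi field.

Let $F$ be one of the functions $\tr R_v^j$, $\tr(R'_v)^j$ on $SM$. It is invariant under isometries, so $F$ and $dF$ are bounded. By Lemma \ref{lem:jacobi}, the restriction of $F$ to any orbit lies in $\calE$, and is therefore constant. So $XF=0$, and there is a section $V$ of $\ker\alpha$ with $\iota_Vd\alpha=dF$. This section is bounded and invariant under the flow. Along each geodesic it defines a bounded normal Jacobi field. Hence $V=0$ and $F$ is constant.

It follows that the eigenvalues of $R_v$ and of $R'_v$ are constant on $SM$. By Szab\'o's theorem, $M$ is symmetric. For $v$ in a maximal flat, the nonzero eigenvalues of $R_v$ are, up to sign, the squares of the roots evaluated at $v$. If the flat has dimension at least two, these can be constant on its unit sphere only if there are no roots. So $M$ is flat or of rank one. It is not flat because $L$ is not nilpotent, and it is not of compact type by Lemma \ref{lem:conjugate}.
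\end{proof}

\subsection{The polynomial case}

Here we need Gromov's theorem that finitely generated groups of polynomial growth are virtually nilpotent \cite{gromov}. We also need Lebedeva's extension \cite{lebedeva} of the theorem of Burago and Ivanov \cite{burago_ivanov}: a closed riemannian manifold without conjugate points whose fundamental group has polynomial growth is flat.

\begin{Proposition}\label{prop:flat}
If $L$ is nilpotent, then $M$ is flat.
\end{Proposition}

\begin{proof}
Write $M=\R^k\times M'$, where $M'$ has no euclidean de Rham factor, and suppose that $M'$ is not a point. The isometry group $G$ of $M'$ acts cocompactly, and $M'$ has no conjugate points. By Lemma \ref{lem:jacobi} there is an $N$ such that $|J(t)|^2$ is a polynomial of degree at most $2N$ for every normal Jacobi field in $M'$. A Killing field restricts to a Jacobi field with constant tangential part. So the squared length of a Killing field is also such a polynomial along every geodesic.

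We first show that $G$ is discrete. Suppose that its Lie algebra $\g$ is nonzero. Fix a closed ball $C$ of radius at least $1$ about a point $o$, with $GC=M'$. Give $\g$ the norm $\|Y\|=\max_C|Y|$. The coefficients of a polynomial of bounded degree are controlled by its values on $[-1,1]$. Hence $|Y(x)|\leq c_1(1+d(o,x))^N\|Y\|$ for all $x$, and so
\[
\|\Ad_g\|\leq c_2\big(1+d(o,go)\big)^N,\qquad g\in G.
\]
Applying this to the powers of $g$ shows that all eigenvalues of $\Ad_g$ have modulus one.

Let $V\subset\g$ be a minimal nonzero $\Ad(G)$-invariant subspace. We follow a classical argument of Burnside. The operators $\Ad_g|_V$ span a simple algebra, whose trace form is nondegenerate. Choose a basis $\Ad_{g_i}|_V$ of this algebra. The numbers $\tr(\Ad_{gg_i}|_V)$ are linear coordinates of $\Ad_g|_V$, and they are bounded by $\dim V$. Hence $\Ad(G)|_V$ is bounded.

Let $0\neq Y\in V$. For $x\in C$ we have $|Y(gx)|\leq\|\Ad_{g^{-1}}Y\|$, so $Y$ is bounded on $M'$. As $|Y|^2$ is polynomial along geodesics, it is constant. The integral curves of $Y$ are then geodesics, and Bochner's formula gives $\Ric(Y,Y)=|\nabla Y|^2$. This function is constant along each integral curve. If it were positive on one of them, that geodesic would have conjugate points by Myers' argument. So $Y$ is parallel, which is impossible since $M'$ has no euclidean factor.

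Thus $G$ is discrete, and it acts properly and cocompactly. Since the curvature is bounded, normal Jacobi fields with $J(0)=0$ and $|J'(0)|=1$ are uniformly bounded on $[-1,1]$. They therefore satisfy $|J(t)|\leq c_3(1+|t|)^N$. So $M'$ has polynomial volume growth, and $G$ is finitely generated of polynomial growth. By Gromov's theorem, $G$ has a torsion-free subgroup $\Gamma$ of finite index. Then $M'/\Gamma$ is a closed manifold without conjugate points, and it is flat by Lebedeva's theorem. This contradicts the choice of $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:cocompact}]
Combine Lemma \ref{lem:finite} and Theorem \ref{thm:spectrum} with Propositions \ref{prop:periodic}, \ref{prop:real} and \ref{prop:flat}.
\end{proof}

\section{Homogeneous spaces with a finite tube formula}\label{sec:homogeneous}

To prove Theorem \ref{mthm:homogeneous}, it remains to identify the homogeneous manifolds with a periodic geodesic flow. This is a matter of combining classical results, in the spirit of \cite[Chapter 7]{besse}. We abbreviate compact rank one symmetric space to CROSS.

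\subsection{Periodic geodesic flows}

We use the following facts.
\begin{enumerate}
\item[(a)] If the geodesic flow of a closed manifold of dimension at least two is periodic, then the universal cover is compact and has the integral cohomology ring of a CROSS. This is the Bott--Samelson theorem; see \cite{fls} for the statement in this generality.
\item[(b)] A compact simply connected homogeneous space with the integral cohomology ring of a CROSS is diffeomorphic to a CROSS. See \cite[pp.~195--196]{besse}, and \cite[Theorem A and Section 3]{kapovitch_ziller}.
\item[(c)] By Ziller's classification \cite{ziller}, a homogeneous metric on a simply connected CROSS is homothetic to one of the following: the symmetric metric; a metric obtained from it by rescaling the fibers of one of the Hopf fibrations
\[
S^{2k+1}\to\C P^k,\quad S^{4k+3}\to\mathbb HP^k,\quad S^{15}\to S^8,\quad \C P^{2k+1}\to\mathbb HP^k;
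\]
or a metric on $S^{4k+3}$, $k\geq0$, obtained from the round one by giving the fibers $S^3$ an arbitrary left-invariant metric. In all cases the fibers are totally geodesic.
\end{enumerate}

\begin{Lemma}\label{lem:cross}
A simply connected homogeneous riemannian manifold with periodic geodesic flow is isometric to a CROSS.
\end{Lemma}

\begin{proof}
The manifold is compact. By (a) and (b), it suffices to go through the list in (c).

Consider first a metric obtained by rescaling Hopf fibers. Its Hamiltonian is $\frac12(r_0^2+c\,r_1^2)$. Here $r_0$ is the length of a covector in the symmetric metric, $r_1$ is the length of its restriction to the fiber, and $c$ is a constant. The functions $r_0$ and $r_1$ Poisson commute because the fibers are totally geodesic.

The flow of $X_{r_0}$ is periodic. So is the flow of $X_{r_1}$ on $\{r_1>0\}$: in a local trivialization that is isometric on the fibers, it is the product of the identity and the geodesic flow of a round sphere or a circle. On $\{0<r_1<r_0\}$ the two fields are linearly independent, so they generate a locally free action of a $2$-torus. The Hamiltonian field is $r_0X_{r_0}+c\,r_1X_{r_1}$. If $c\neq0$, its slope $c\,r_1/r_0$ takes a continuum of values, so some orbits are not closed. Hence $c=0$, and the metric is symmetric.

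For a metric of the last type, the totally geodesic fiber $S^3$ has a periodic geodesic flow. If its three principal moments were distinct, Euler's equation \eqref{eq:euler} would have nonperiodic solutions, namely the separatrices of the free rigid body. So two of the moments agree, and the metric on $S^3$ arises by rescaling the fibers of $S^3\to S^2$. By the previous paragraph it is round. The metric on $S^{4k+3}$ then arises by rescaling Hopf fibers, and we apply the previous paragraph once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:homogeneous}]
The first assertion is Lemma \ref{lem:rank_one}. Conversely, suppose that the tube coefficients of $M$ are linearly dependent. The universal cover of $M$ is homogeneous and has a finite tube formula. By Theorem \ref{mthm:cocompact} it is flat, or symmetric of rank one and noncompact type, or has a periodic geodesic flow. In the last case it is a CROSS by Lemma \ref{lem:cross}.
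\end{proof}

\subsection{The convolution algebra}

The following extends the last proposition of \cite{bfk} from compact semisimple groups to all groups with a bi-invariant metric.

\begin{Corollary}
Let $G$ be a connected Lie group with a bi-invariant metric. The homomorphism $\C[t]\to(\TC(G),\ast)$, $t\mapsto\upsilon_1$, is an isomorphism unless $\g$ is abelian or $\g=\mathfrak{so}(3)$.
\end{Corollary}

\begin{proof}
By \cite{bfk}, the homomorphism sends $t^k$ to $k!\,\upsilon_k$. The group $G$ is a symmetric space whose rank is the rank of $\g$. It is flat or of rank one only if $\g$ is abelian or $\mathfrak{so}(3)$. In all other cases the $\upsilon_k$ are linearly independent by Theorem \ref{mthm:homogeneous}.
\end{proof}

\end{document}
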